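# The complete Berry connection from optical transparency conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice-shaking spectroscopy has recently resolved the direction of the interband Berry connection across the Brillouin zone, while its magnitude was obtained only up to a quasimomentum-dependent factor. We prove that for $N\ge3$ bands, both magnitudes and phases can be recovered without absolute calibration. For every $N$-band lattice and almost every choice of one auxiliary modulation, the drive polarizations at which the transitions are transparent determine all Bloch states, up to gauge and a constant change of basis. With shaking alone the same holds for almost every lattice, once one strength ratio between two transitions from a common band is known. We also give an explicit linear inversion that uses at most $\lceil\sqrt{2N}\rceil$ auxiliary modulations, with an error bound for omitted bands. For the kagome lattice it reduces to a closed formula. Uncalibrated, momentum-resolved linear absorption between all pairs of bands therefore fixes the Berry phases, the quantum metric and the shift vectors.

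---

A band structure consists of energies $E_n(\vec q)$ and cell-periodic states $|u_n(\vec q)\rangle$. The variation of these states with quasimomentum controls electric polarization, anomalous transport and optical response. It is recorded by the Berry connection $\vec A_{nm}=i\langle u_n|\nabla u_m\rangle$, whose off-diagonal entries are the transition dipoles.

A weak resonant drive with complex polarization $\vec\epsilon$ produces a signal

$$S_{nm}=s_{nm}\,|\vec\epsilon\cdot\vec A_{nm}|^2 .\tag{1}$$

The factor $s_{nm}>0$ contains band occupations, pulse area and detection efficiency, and it depends on quasimomentum. Chang et al. [1] measured this signal for the transitions $1\to2,3,4$ of an optical honeycomb lattice. They located transparency lines and Dirac strings, which depend only on the direction of $\vec A_{nm}$. Their magnitudes fell short of theory by a momentum-dependent factor of about two. In addition, Eq. (1) contains no overall phase of $\vec A_{nm}$ and no diagonal entry $\vec A_{nn}$.

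Here we show that the missing information is encoded in how the directions vary. The entries of the connection all come from one orthonormal frame, so they obey a nonlinear differential identity. We prove that this identity leaves no freedom to rescale or rephase them, apart from gauge transformations.

Earlier modulation protocols obtain the quantum geometric tensor from calibrated excitation rates or Rabi frequencies [2,3]. Tomographic methods obtain Bloch states from coherent dynamics [4,5]. Zeros and windings of transition dipoles have been related to topological integers [6,7]. The geometric theory of nonlinear optics introduces tensors beyond those appearing in linear absorption, notably a multiband torsion [8–10]. Its totally antisymmetric part has a quantized integral in certain real band structures [11], and the same three-form appears pointwise in Eq. (3) below. Our proofs use the classical method of moving frames [12] and the counting of Taylor coefficients familiar from isometric embedding problems [13]. To our knowledge, the recovery of magnitudes and phases from directions is new.

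A *model* is a real-analytic Hermitian $N\times N$ matrix $H(\vec q)$, with $\vec q$ in the plane and $N\ge3$. We treat two classes. In the *real class*, Hamiltonians and eigenvectors are real in a fixed basis, as for spinless lattices with inversion and time-reversal symmetry. In the *complex class* no symmetry is imposed. The class is taken as known. A *patch* is a connected open set on which the bands under discussion are nondegenerate. Two models are *equivalent* on a patch if $|u'_n\rangle=e^{i\varphi_n(\vec q)}V|u_n\rangle$ for all $n$, with one constant unitary $V$.

Shaking modulates $\vec q$. We also allow *probes* $W_j$ of the same class, such as sublattice offsets, which enter as $H+\sum_{j=1}^p t_jW_j$. Modulating $x=(\vec q,t_1,\dots,t_p)$ again gives Eq. (1), now with $(p+2)$-component vectors [2]. The polarizations with $S_{nm}=0$ determine the complex line spanned by $\vec A_{nm}$, whatever $s_{nm}(x)$ may be. We call this line the *direction* of the transition.

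Let $U$ be the matrix of eigenvectors and put $\omega=U^\dagger dU$, so that $\omega_{nm}=-i\vec A_{nm}\cdot dx$ and $\omega_{mn}=-\bar\omega_{nm}$. The Maurer–Cartan identity reads

$$d\omega_{nm}=-\sum_l\omega_{nl}\wedge\omega_{lm}.\tag{2}$$

For $n\ne m$, choose smooth unit one-forms $a_{nm}=-\bar a_{mn}$ along the measured directions, and write $\omega_{nm}=\zeta_{nm}a_{nm}$. Taking the wedge product of Eq. (2) with $\omega_{nm}$ removes both $d\zeta_{nm}$ and the diagonal connections. What remains is

$$a_{nm}\wedge da_{nm}=-\sum_{l\ne n,m}Z_{nlm}\;a_{nm}\wedge a_{nl}\wedge a_{lm},\qquad Z_{nlm}=\frac{\zeta_{nl}\zeta_{lm}}{\zeta_{nm}}.\tag{3}$$

This is a linear system for the $Z_{nlm}$ whose coefficients involve directions only.

As a first example, take three real bands and one probe. Then Eq. (3) gives

$$|\vec A_{12}|^2=\frac{(\vec a_{23}\cdot\nabla\times\vec a_{23})\,(\vec a_{31}\cdot\nabla\times\vec a_{31})}{[\vec a_{12}\cdot(\vec a_{23}\times\vec a_{31})]^2}\tag{4}$$

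and its cyclic permutations, with $\nabla$ acting on $(q_x,q_y,t)$. The absolute strength of one transition is fixed by the twisting of the other two direction fields. For the nearest-neighbor kagome lattice, with an energy offset on one sublattice as the probe, the denominator vanishes only on lines (see Methods). The general form of this inversion is as follows.

**Theorem 1 (explicit inversion).** *Suppose that on a patch, for each $n\neq m$, the $N-2$ three-forms on the right of Eq. (3) are linearly independent. Then Eq. (3) determines all $Z_{nlm}$, and*

$$|\zeta_{nl}|^2=Z_{nlm}Z_{lnm},\qquad \zeta_{nl}\zeta_{lm}\zeta_{mn}=|\zeta_{nm}|^2Z_{nlm}.\tag{5}$$

*The directions determine the model up to equivalence. At any given nondegenerate $\vec q$ where transitions sharing a band have nonparallel in-plane dipoles, the independence holds for almost every set of $p$ momentum-independent probes with $p(p+1)/2\ge N-2$.*

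Three probes therefore suffice for up to eight bands. For uniqueness one probe is enough at every $N$, with no condition on the dipoles. Let $\mathcal W$ be the finite-dimensional space spanned by the hopping terms that extend at most $N^2$ cells along each primitive vector, made Hermitian and symmetrized to lie in the given class. "Almost every" refers to Lebesgue measure on $\mathcal W$.

**Theorem 2 (one probe, no intensities).** *Let $H$ be any model. For almost every $W\in\mathcal W$ the following holds. If an analytic family $H'(\vec q,t)$ has the same directions as $H+tW$ for all transitions on a patch $O\times(-t_0,t_0)$, then $H'(\cdot,0)$ is equivalent to $H$ on $O$.*

The reconstruction does not require knowledge of $W$. Without any probe, one relative intensity is enough.

**Theorem 3 (shaking alone).** *Let $H_0$ be any model. For almost every $W\in\mathcal W$, the model $H=H_0+W$ has the following property. Let $H'$ have the same directions as $H$ for all transitions on a patch, and suppose that throughout the patch either*

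*(a) $|\vec A'_{nm}|=|\vec A_{nm}|$ for one pair of bands, or*

*(b) $|\vec A'_{nm}|/|\vec A'_{nl}|=|\vec A_{nm}|/|\vec A_{nl}|$ for one triple of distinct bands.*

*Then $H'$ is equivalent to $H$ on the patch.*

In both theorems the competitor $H'$ is arbitrary within the class. It need not be generic, short-ranged or close to $H$. The patch can be arbitrarily small. If the resonance frequencies also agree and both models are defined for all $\vec q$, analyticity makes $H'-VHV^\dagger$ a scalar everywhere, including at band touchings. Methods explains how diffraction images like those of Ref. [1] can supply the ratio in (b).

Equivalent models share every gauge-invariant quantity built from the connection. A real $\omega_{nm}$ changes sign around a loop when exactly one of the two states does, so the Dirac-string parity of Ref. [1] measures a difference of two Berry phases. Our results determine each phase separately. They also determine the shift vectors and the torsion, which are usually associated with second-order response [8,10].

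Four examples in Methods show where uniqueness ends:

1. For two real bands, directions do not fix magnitudes, however many probes are used.
2. With shaking alone, Theorem 3 fails on small patches if (a) and (b) are both dropped.
3. In the real class, the directions and relative strengths of all ground-band transitions do not fix their common scale on a patch.
4. "Almost every" in Theorem 3 cannot be replaced by "every".

The results have practical limits. They use transitions between excited bands, which Ref. [1] did not measure. They remove multiplicative errors, but not the mixing of different quasimomenta caused by a trap. Theorems 2 and 3 concern exact data and finitely many bands, and we prove no noise bound for them. For a continuum lattice, Theorem 1 applies with the truncation error bounded in Eq. (6).

In summary, under the stated conditions transparency data determine the magnitudes and phases of the whole Berry connection, and the unknown factors $s_{nm}$ then follow from Eq. (1). A natural first test is the kagome lattice, which Chang et al. propose for studies of multiband topology. Within the three-band description, Eq. (4) gives its Euler connection in absolute units from null measurements.

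## Methods

### Linear inversion and omitted bands

*Proof of Theorem 1.* Independence makes the solution of Eq. (3) unique. Equation (5) follows from the definition of $Z_{nlm}$ and $\zeta_{mn}=\bar\zeta_{nm}$. In the local gauge $\zeta_{1n}>0$, it fixes every off-diagonal $\omega_{nm}$.

Suppose two frames have the same off-diagonal entries, and put $\alpha_n=\omega'_{nn}-\omega_{nn}$. Equation (2) gives $d\alpha_n=0$ and $(\alpha_n-\alpha_m)\wedge\omega_{nm}=0$. Thus $\alpha_n-\alpha_m$ is a multiple of $\omega_{nm}$. The three differences around a triangle of bands sum to zero, and the three forms $\omega_{nm},\omega_{nl},\omega_{lm}$ are independent. Hence all $\alpha_n$ equal one closed imaginary form, which a common rephasing removes locally. Then

$$d(U'U^\dagger)=U'(\omega'-\omega)U^\dagger=0,$$

so $U'=VU$ locally. The band projectors are analytic, and the equivalence extends over the patch.

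For the last claim, fix $n,m$. The probe components of $\omega_{ab}$ are $\langle u_a|W_j|u_b\rangle/(E_b-E_a)$. They can be chosen independently for each unordered pair. Set those of $\omega_{nm}$ to zero and work modulo $\omega_{nm}$. The quotient has a basis consisting of one in-plane form $e_0$ and $e_j=dt_j$ for $1\le j\le p$.

Assign to each $l\neq n,m$ a different pair $0\le i<j\le p$. Give $\omega_{lm}$ the probe part $e_j$. Give $\omega_{nl}$ the probe part $e_i$, or zero if $i=0$. For $i=0$, the form $\omega_{nl}\wedge\omega_{lm}$ is a nonzero multiple of $e_0\wedge e_j$, by the nonparallel hypothesis. For $i\ge1$ it is $e_i\wedge e_j$ plus terms containing $e_0$. These forms are independent. The Gram determinant of the $\omega_{nm}\wedge\omega_{nl}\wedge\omega_{lm}$ is therefore a nonzero polynomial in the probes, and it vanishes only on a null set. ∎

Equation (2) also holds with infinitely many bands. If only $N$ are retained, the right side of Eq. (3) acquires the remainder

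$$-\zeta_{nm}^{-1}\,a_{nm}\wedge\sum_{l\ \mathrm{omitted}}\omega_{nl}\wedge\omega_{lm}.$$

Put $\eta_n=\sum_{l\ \mathrm{omitted}}|\vec A_{nl}|^2$. The Hadamard and Cauchy–Schwarz inequalities bound the norm of the remainder by $\sqrt{\eta_n\eta_m}/|\vec A_{nm}|$. Let $\gamma_{nm}>0$ be the smallest singular value of the retained system, and allow an error of norm $\delta$ in its left side. The least-squares solution $\tilde Z$ then obeys

$$\Big(\sum_l|\tilde Z_{nlm}-Z_{nlm}|^2\Big)^{1/2}\le\frac1{\gamma_{nm}}\Big(\delta+\frac{\sqrt{\eta_n\eta_m}}{|\vec A_{nm}|}\Big).\tag{6}$$

### Three real bands and the kagome lattice

Put $\Delta=\vec a_{12}\cdot(\vec a_{23}\times\vec a_{31})$. Equation (3) becomes $\vec a_{12}\cdot\nabla\times\vec a_{12}=\Delta\,\zeta_{23}\zeta_{31}/\zeta_{12}$, together with its two cyclic permutations. Multiplying those two gives Eq. (4).

The kagome Hamiltonian is proportional to the symmetric matrix $M$ with zero diagonal and $(M_{23},M_{31},M_{12})=(\cos\beta_1,\cos\beta_2,\cos\beta_3)$. The $\beta_i$ are the scalar products of $\vec q$ with the three bond vectors, and $\beta_1+\beta_2+\beta_3=0$. Use $\beta_1,\beta_2$ as coordinates and take $W=\operatorname{diag}(1,0,0)$.

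At a nondegenerate point, $1,M,M^2$ span the matrices that are diagonal in the eigenbasis. So the three forms $\omega_{12},\omega_{23},\omega_{31}$ are independent exactly when $1,M,M^2,\partial_1M,\partial_2M,W$ span the real symmetric matrices.

The matrices $M,\partial_1M,\partial_2M$ have zero diagonal. The determinant of their off-diagonal entries is

$$\sum_{\rm cyclic}\cos\beta_1\sin\beta_2\sin\beta_3=\cos\beta_1\cos\beta_2\cos\beta_3-1,$$

which vanishes only at $\Gamma$. The diagonals of $1,W,M^2$ are independent exactly when $\cos^2\beta_2\ne\cos^2\beta_3$. Equation (4) therefore applies off the lines $\cos^2\beta_2=\cos^2\beta_3$. Its values on those lines follow by continuity, away from band touchings.

### Comparison of two models

Suppose two models have the same directions, so that $\omega'_{nm}=\lambda_{nm}\omega_{nm}\neq0$ for $n\ne m$, with $\lambda_{mn}=\bar\lambda_{nm}$. For distinct indices define the gauge-invariant quantities

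$$c_{nlm}=\frac{\lambda_{nl}\lambda_{lm}}{\lambda_{nm}}-1,\qquad \rho_{nm}=\frac{d\lambda_{nm}}{\lambda_{nm}}+\alpha_n-\alpha_m .$$

The forms $\alpha_n=\omega'_{nn}-\omega_{nn}$ are imaginary, so $\operatorname{Re}\rho_{nm}=d\log|\lambda_{nm}|$. In the real class $\alpha_n=0$, and $\lambda$ and $\rho$ are real. Comparing Eq. (2) for the two models gives

$$\rho_{nm}\wedge\omega_{nm}=Q_{nm},\qquad Q_{nm}:=-\sum_{l\ne n,m}c_{nlm}\,\omega_{nl}\wedge\omega_{lm},\tag{7}$$

$$d\rho_{nm}=d\alpha_n-d\alpha_m=:iK_{nm},\qquad d\alpha_n=-\sum_{l\ne n}(|\lambda_{nl}|^2-1)\,\omega_{nl}\wedge\omega_{ln}.\tag{8}$$

In particular, $K_{nm}$ is real and contains no derivatives of $\omega$ or $\lambda$.

Call a point of the plane *regular* if the in-plane forms $\omega_{nm}$, $n\ne m$, are pairwise nonparallel there. The labels run over ordered pairs in the complex class and over unordered pairs in the real class. We identify two-forms in the plane with scalars.

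**Lemma 1.** *If all $c_{nlm}$ vanish on a disc of regular points, the models are equivalent on any patch containing the disc.*

*Proof.* The relations $\lambda_{nl}\lambda_{lm}=\lambda_{nm}$ and $\lambda_{nm}\lambda_{ml}=\lambda_{nl}$ give $|\lambda_{lm}|=1$. The rephasing $u'_n\to\bar\lambda_{1n}u'_n$, with $\lambda_{11}=1$, then makes every $\lambda_{nm}$ equal to $1$. Equation (7) becomes $(\alpha_n-\alpha_m)\wedge\omega_{nm}=0$.

In the complex class, regularity says that $\omega_{nm}$ is not parallel to its conjugate. It is then not parallel to any nonzero imaginary form, so $\alpha_n=\alpha_m$. In the real class this equality is automatic. The common form is closed by Eq. (8), and the proof ends as for Theorem 1. ∎

### Counting Taylor coefficients

The next lemma shows that a competitor has too little freedom to satisfy any further nontrivial differential relation.

Move a chosen point of the plane to the origin. By the inverse function theorem, a local rephasing puts the frame in the form

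$$U=U_0(1+X/2)(1-X/2)^{-1}.$$

Here $X(\vec q)$ is anti-Hermitian with zero diagonal, is real in the real class, and vanishes at the origin. Then

$$\omega=(1+X/2)^{-1}\,dX\,(1-X/2)^{-1}.$$

Let $X_j$ be the homogeneous Taylor term of $X$ of degree $j$. The degree $j-1$ term of $\omega$ is $dX_j$ plus a polynomial in lower Taylor terms. Define $X'$ in the same way for the competitor, and set $k=2N^2$.

A *relation of order $r$* is an equation $F=0$ of the following kind. The function $F$ is real and rational in the real and imaginary parts of $X$, of the off-diagonal $\omega$ and $\lambda$, and of the derivatives of the latter two up to order $r$. Its coefficients may be prescribed smooth functions of $\vec q$, and its denominator must not vanish at the origin.

The *symbol* $\hat F_{ab}(z,\xi)$ is the first variation of $F$ at the origin under

$$\delta(\partial^\nu\omega_{ab})=z\,\xi^\nu\xi\qquad\text{for all multi-indices with }|\nu|=r .$$

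Here $\omega_{ba}=-\bar\omega_{ab}$ varies accordingly and all other arguments are held fixed. The covector $\xi$ is real, and $z$ is real or complex according to the class.

**Lemma 2.** *Fix a relation of order $r\le3$. Consider the models that are regular at the origin and have a competitor with the same directions, such that $F=0$ near the origin and some symbol of $F$ is not identically zero. Their Taylor terms $(X_1,\dots,X_k)$ lie in a semialgebraic set of measure zero.*

*Proof.* Let $D\le N(N-1)$ be the real dimension of the space of values of $X$. Then $X_j$ has $(j+1)D$ real coefficients. Express $\lambda_{nm}$ rationally as $\langle\omega_{nm},\omega'_{nm}\rangle/|\omega_{nm}|^2$.

Let $\Sigma$ be the set of all $(X_1,X_1',\dots,X_k,X'_k)$ satisfying these conditions:

- The origin is regular, and the $\lambda_{nm}$, the denominator of $F$ and some symbol are nonzero there.
- Each $\omega'_{nm}\wedge\omega_{nm}$, $n\neq m$, vanishes through degree $k-1$.
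- $F$ vanishes through degree $k-1-r$.

The set $\Sigma$ is semialgebraic and contains the Taylor terms of every pair in the statement. We bound its dimension by choosing $(X_j,X'_j)$ in order of increasing $j$.

Write $\ell_{nm}=(X_1)_{nm}$, a nonzero linear function. At $j=1$ we have $(X'_1)_{nm}=\lambda_{nm}(0)\ell_{nm}$, which leaves $D$ parameters beyond those of $X_1$. For $j\ge2$, the degree $j-1$ term of $\omega'_{nm}\wedge\omega_{nm}=0$ prescribes

$$d\big[(X'_j)_{nm}-\lambda_{nm}(0)(X_j)_{nm}\big]\wedge d\ell_{nm}$$

in terms of lower Taylor terms. A homogeneous polynomial $f$ of degree $j$ with $df\wedge d\ell=0$ is a multiple of $\ell^j$, as one sees by taking $\ell$ as a complex linear coordinate. So the admissible $(X_j,X'_j)$ lie in an affine space of dimension $(j+1)D+D$. Its direction vectors $(Y,Y')$ are given by

$$Y'_{nm}=\lambda_{nm}(0)Y_{nm}+\mu_{nm}\ell_{nm}^{\,j}\qquad(n<m),$$

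with $Y$ and the constants $\mu_{nm}$ arbitrary.

Now let $j\ge5$, so that $j-1-r\ge1$. The degree $j-1-r$ term of $F$ is then an affine function on this space. Choose $a,b,z$ with $\hat F_{ab}(z,\cdot)\not\equiv0$. Move in the direction with $\mu=0$, $Y_{ab}=zf$ and $Y_{ba}=-\bar zf$, all other entries zero, where $f$ is a real homogeneous polynomial of degree $j$. Through degree $j-1$, this leaves $X$ and $\lambda$ unchanged and adds $z\,df$ to $\omega_{ab}$. It therefore adds $\hat F_{ab}(z,\partial)f$ to the degree $j-1-r$ term of $F$.

The map $f\mapsto\hat F_{ab}(z,\partial)f$ is onto the homogeneous polynomials of degree $j-1-r$. Indeed, its adjoint for the inner product $(f,g)=f(\partial)g$ is multiplication by a nonzero polynomial, which is injective. The relation thus removes $j-r\ge j-3$ dimensions at step $j$.

For semialgebraic sets, the dimension is at most that of a projection plus the largest fiber dimension, and projection does not increase dimension [14]. Hence

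$$\dim\Sigma-\sum_{j=1}^k(j+1)D\;\le\;kD-\sum_{j=5}^k(j-3)=kD-\frac{k(k-5)}2-2.$$

This is negative, because $k=2N^2\ge2D+5$ for $N\ge3$. The projection of $\Sigma$ to $(X_1,\dots,X_k)$ has less than full dimension, so it has measure zero. ∎

We now transfer this statement to Hamiltonians. By the Vandermonde determinant, a trigonometric polynomial of degree $N^2$ in each variable can have arbitrary derivatives through order $k$ at a given point. Multiplying by the nonvanishing orbital phase factors preserves this freedom. Taking the Hermitian and symmetrized part then shows that the Taylor coefficients of $H_0+W$ through order $k$ take all values allowed in the class as $W$ ranges over $\mathcal W$. They depend affinely on $W$.

Where the spectrum is simple, smooth local coordinates on these coefficients are given by $U_0$ modulo phases, the terms $X_1,\dots,X_k$, and the Taylor coefficients of the energies. By Fubini's theorem, the exceptional set of Lemma 2 and the nonregular values of $X_1$ exclude only a null set of $W$.

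We exclude these sets for every point with rational coordinates and for the finitely many relations used below, with all labelings of the bands. For every remaining $W$:

> **(G)** Every rational nondegenerate point is regular. If one of the relations below holds on a disc of regular points for some competitor, its symbols vanish at the rational points of that disc.

Each relation below holds in every gauge, so it can be used in the special gauge centered at each rational point. A conclusion $c_{nlm}=0$ at the rational points extends to the disc by continuity.

### Proof of Theorem 2

Fix a rational $t\ne0$ and apply the preceding construction to the planar model $H+tW$. Since $\langle u_a|H+tW|u_b\rangle=0$ for $a\ne b$, the probe components are

$$\omega^t_{ab}=\frac{\langle u_a|W|u_b\rangle}{E_b-E_a}=\frac{\langle u_a|H|u_b\rangle}{t(E_a-E_b)}.\tag{9}$$

With $U_0$ and the energies fixed, these are rational in $X$ with prescribed coefficients. Only finitely many Taylor coefficients of the energies enter Lemma 2, and the exceptional set is jointly semialgebraic in them and in $U_0$. Fubini's theorem therefore still gives (G).

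At a point of $O$, the matrix $H$ is not a scalar. Hence $\langle u_a|H|u_b\rangle\ne0$ for almost every $U_0$. Excluding one more null set, we may assume that all $\omega^t_{ab}$ are nonzero at the rational points. We make these exclusions for every rational $t\ne0$.

Equation (7) holds in the three variables $(\vec q,t)$. Its wedge product with $\omega_{nm}$ gives

$$F=\operatorname{Re}\sum_{l\neq n,m} c_{nlm}\,\omega_{nm}\wedge\omega_{nl}\wedge\omega_{lm}=0 .$$

By Eq. (9), this is a relation of order zero at fixed $t$. Writing $\omega^\parallel$ for the in-plane parts, its symbol is

$$\hat F_{nl}=\operatorname{Re}\Big[z\,c_{nlm}\;\xi\wedge\big(\omega^t_{nm}\,\omega^\parallel_{lm}-\omega^t_{lm}\,\omega^\parallel_{nm}\big)\Big].$$

The covector in parentheses is nonzero, because $\omega^t_{nm}\ne0$ and the two in-plane forms are independent. By (G), all $c_{nlm}$ vanish on a disc of regular points.

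Lemma 1 gives a unitary $V_t$ relating the band projectors of the two models on $O$. Let $t\to0$ through rational values along which $V_t$ converges, which is possible because the unitary group is compact. The limit relates the projectors at $t=0$. ∎

### Proof of Theorem 3

Work on a disc of regular points inside the patch. After relabeling, hypothesis (a) says $|\lambda_{12}|=1$, and hypothesis (b) says $|\lambda_{12}|=|\lambda_{13}|$.

In the complex class, regularity gives $\tau_n:=\operatorname{Re}\omega_{1n}\wedge\operatorname{Im}\omega_{1n}\ne0$. For each complex $Q$ there is then a unique real covector $\theta=\Theta_n(Q)$ with $i\theta\wedge\omega_{1n}=Q$. Put $w_n=\xi\wedge\omega_{1n}$. The planar identity $\operatorname{Im}[\bar w_n(\theta\wedge\omega_{1n})]=\tau_n\,\xi\wedge\theta$ gives

$$\xi\wedge\Theta_n(Q)=-\operatorname{Re}(\bar w_nQ)/\tau_n.\tag{10}$$

*Step 1: if $|\lambda_{12}|=1$, then $c_{1l2}=0$ for all $l\neq1,2$, and $\rho_{12}=0$.*

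In the real class $\rho_{12}=0$ at once. Thus $F=Q_{12}=0$ is a relation of order zero, with symbol $\hat F_{1l}=-zc_{1l2}\,\xi\wedge\omega_{l2}$.

In the complex class $\rho_{12}$ is imaginary, so Eq. (7) gives $\rho_{12}=i\Theta_2(Q_{12})$. Equation (8) becomes the first-order relation $F=d\Theta_2(Q_{12})-K_{12}=0$. By Eq. (10),

$$\hat F_{1l}=\operatorname{Re}\big[z\,c_{1l2}\,\bar w_2\,(\xi\wedge\omega_{l2})\big]/\tau_2 .$$

In both classes (G) forces $c_{1l2}=0$. Hence $Q_{12}=0$ and $\rho_{12}=0$.

*Step 2: if $|\lambda_{12}|=1$, then $|\lambda_{1l}|=|\lambda_{2l}|=1$ for all $l\neq1,2$.*

Step 1 gives $\lambda_{1l}\lambda_{l2}=\lambda_{12}$, so $\rho_{1l}+\rho_{l2}=\rho_{12}=0$. The form $R=\rho_{1l}$ therefore satisfies

$$R\wedge\omega_{1l}=Q_{1l},\qquad R\wedge\omega_{l2}=-Q_{l2}.$$

By regularity these equations express $R$ rationally in $\omega$ and $\lambda$. Since $\operatorname{Re}R=d\log|\lambda_{1l}|$, we obtain the first-order relation $F=\operatorname{Re}dR=0$.

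The two equations contain $\omega_{12}$ but not $\omega_{21}$. A variation $v$ of $\omega_{12}$ thus changes $R$ by $Tv$, where $T$ is linear over the scalars of the class. The symbol is $\hat F_{12}=\operatorname{Re}(z\,\xi\wedge T\xi)$. It vanishes identically only if $T$ is a scalar $\kappa$.

Varying the first equation then gives $v\wedge(\kappa\,\omega_{1l}+c_{12l}\,\omega_{2l})=0$ for all $v$. Regularity forces $c_{12l}=0$, that is, $\lambda_{12}\lambda_{2l}=\lambda_{1l}$. Together with $\lambda_{1l}\lambda_{l2}=\lambda_{12}$, this gives $|\lambda_{2l}|=|\lambda_{1l}|=1$.

*Step 3: case (a).* Apply Step 2 to the pair $(1,2)$ and then to each pair $(1,l)$. This gives $|\lambda_{nm}|=1$ for all pairs. Step 1, applied to every ordered pair, shows that all $c_{nlm}$ vanish. Lemma 1 completes this case.

*Step 4: case (b).* Put $\sigma=\log|\lambda_{12}|=\log|\lambda_{13}|$. It suffices to prove $c_{132}=0$, because then $|\lambda_{32}|=1$ and case (a) applies.

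In the real class, $R=d\sigma$ is determined by $R\wedge\omega_{12}=Q_{12}$ and $R\wedge\omega_{13}=Q_{13}$. Use the first-order relation $dR=0$ and vary $\omega_{32}$ by $v$. As in Step 2, (G) forces $\delta R=\kappa v$ for a scalar $\kappa$. The first equation gives $v\wedge(\kappa\,\omega_{12}-c_{132}\,\omega_{13})=0$ for all $v$, so $c_{132}=0$.

In the complex class, Eq. (7) gives $\rho_{1n}=d\sigma+i\Theta_n(Q_{1n}-d\sigma\wedge\omega_{1n})$ for $n=2,3$. Equation (8) becomes

$$L_n\sigma=g_n,\qquad L_n\sigma:=d\Theta_n(d\sigma\wedge\omega_{1n}),\qquad g_n:=d\Theta_n(Q_{1n})-K_{1n}.$$

Each $L_n$ is a scalar second-order operator whose coefficients involve only $\omega_{1n}$ and its first derivatives. By Eq. (10), its principal symbol is $-w_n\bar w_n/\tau_n$. Cross-differentiation yields

$$F=L_3g_2-L_2g_3-[L_3,L_2]\sigma=0 .$$

The commutator has order at most three, so this is a relation of order three. The commutator term does not contain $\omega_{32}$.

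Varying $\omega_{32}$ by $z\xi$ changes $Q_{12}$ by $zc_{132}w_3$. Equation (10) then gives

$$\hat F_{32}=\frac{w_3\bar w_3}{\tau_2\tau_3}\operatorname{Re}\big(z\,c_{132}\,\bar w_2w_3\big)+w_2\bar w_2\,h(\xi),$$

where the quadratic polynomial $h$ comes from $L_2g_3$.

Regard this expression as a polynomial in $\xi$ with complex coefficients. Modulo the linear form $w_2$, it equals

$$\frac{z\,c_{132}\,\bar w_2\,w_3^2\,\bar w_3}{2\tau_2\tau_3}.$$

By regularity, none of $\bar w_2,w_3,\bar w_3$ is proportional to $w_2$. So (G) forces $c_{132}=0$. ∎

### Data that do not suffice

*Two bands.* For $u_1=(\cos\phi,\sin\phi)$ we have $\omega_{12}=\pm d\phi$. Replacing $\phi$ by $f(\phi)$ with $f'\neq0$ preserves the direction and multiplies the magnitude by $|f'|$, for any number of parameters.

*Shaking with no intensity information.* Near a regular point, choose axes with all off-diagonal $\omega^x_{nm}\ne0$. Equality of directions reads

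$$\omega'^{\,y}_{nm}=(\omega^y_{nm}/\omega^x_{nm})\,\omega'^{\,x}_{nm}.$$

Near $X'=0$ this system can be solved for $\partial_yX'$. The Cauchy–Kovalevskaya theorem gives a local solution for any analytic initial data $X'(q_x,0)$ vanishing at the origin. In particular, the magnitudes at the origin can be chosen freely.

*Ground-band transitions only.* In the real class, let $\Phi$ be a conformal map of the unit sphere in $\mathbb R^N$ with nonconstant scale factor $\kappa$. The vectors $u'_1=\Phi(u_1)$ and $u'_n=\kappa^{-1}D\Phi\,u_n$ for $n\ge2$ are orthonormal. They satisfy $\omega'_{n1}=\kappa(u_1)\,\omega_{n1}$. All ground-band directions and strength ratios are unchanged, while the common scale changes.

*Exceptional models.* Let $\Pi$ be the $3\times3$ cyclic shift. Define commuting Hermitian matrices by $r_x+ir_y=e^{i\phi}\Pi$, and take $U=e^{-i\vec q\cdot\vec r}$ with distinct constant energies. This describes a lattice of isolated triangles rotated by $\phi$. Here

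$$\omega_{12}=\omega_{23}=\omega_{31}=-\tfrac i2e^{i\phi}(dq_x-i\,dq_y).$$

All absolute transition strengths are independent of $\phi$, but the gauge-invariant product $\omega^x_{12}\omega^x_{23}\omega^x_{31}$ is proportional to $e^{3i\phi}$.

### Relative calibration from diffraction images

For an atom of mass $m_a$ in a periodic potential, the Hellmann–Feynman theorem gives the mean momentum of a Bloch state as $(m_a/\hbar)\nabla E_n$. Neglect the trap, and average over the drive phase to remove interband coherences, as is done in Ref. [1]. Suppose a fraction $P_{1n}$ of the ground-band population $f_1(\vec q)$ is transferred to an empty band $n$.

The first moment of the density change, summed over all diffraction orders $\vec q+\vec G$, is then

$$f_1(\vec q)\,P_{1n}\,\frac{m_a}{\hbar}\nabla(E_n-E_1).$$

The gradient is known from the resonance frequencies. Wherever it is nonzero for both $n=3$ and $n=4$, the ratio $P_{13}/P_{14}$ follows without knowledge of $f_1$ or of the plane-wave content of the states. For known relative pulse areas, this is the ratio required in Theorem 3(b).
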